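\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\let\leq\leqslant
\let\geq\geqslant

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\haut}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\D}{\mathbb{D}}
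\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Coh}{\mathrm{Coh}^-}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\BC}{\mathbf{BC}}

\begin{document}

\title{Slope filtration on families of Banach-Colmez spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the slope filtration of Banach-Colmez spaces to families over an
arbitrary base. Any partially proper $\Qp$-vector space in locally spatial
diamonds with Banach-Colmez fibres is allowed: neither a presentation nor a
sheaf on the Fargues-Fontaine curve is assumed to exist. Our main step is to
embed such a family, near any given fibre, in a family that has a presentation
and the same fibre. It follows that a family comes from a perfect complex on
the relative curve exactly when its dimension and height are locally constant,
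or equivalently when it is universally open. We then prove that the slope
polygon is semi-continuous, determine the closures of its strata, and
construct the slope filtration over the base whenever the polygon is locally
constant.
\end{abstract}

\section*{Introduction}

A Banach-Colmez space~\cite{Col02} over an algebraically closed field carries
a canonical filtration by slopes. This filtration is split, and its graded
pieces are known explicitly. The following results on it and on its variation
are available:
\begin{itemize}
\item Pl\^ut~\cite[\S3.4]{Plu16} constructed it for oblique spaces, whose
slopes are non-negative rationals;
\item Le Bras~\cite{LB18} identified all Banach-Colmez spaces with certain
complexes on the curve of Fargues and Fontaine~\cite{FF18}, which gives the
filtration in general over a point;
\item Kedlaya and Liu~\cite{KL15} (see also~\cite[II.2.19]{FS21}) proved the
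semi-continuity of the polygon and the existence of a relative filtration for
\emph{vector bundles} on the relative curve~$X_S$, and Hansen~\cite{Han22}
found the closures of the corresponding strata;
\item Ansch\"utz and Le Bras~\cite{ALB21} showed that the cohomology
functor~$R\tau_*$, from perfect complexes on~$X_S$ to complexes of sheaves
on~$S$, is fully faithful;
\item Gerth~\cite{Ger26} studied families equipped with a presentation, in
connection with analytic $p$-divisible groups.
\end{itemize}
The relative statements in this list start from an object on the curve or
from a presentation. We start from a $\Qp$-vector space~$E\to S$ of which we
know only the fibres and a local compactness property
(Definition~\ref{df:family}). The closest earlier work is~\cite{ALB21}, on
which we rely throughout; in particular, we describe the families that lie in
the essential image of its functor.

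Our first result is local for the pro-\'etale topology of~$S$. Near any
point~$s$, the family~$E$ is a closed subspace of a family
\[ E^\natural=\Et^\natural/\Qp^m,\qquad
0\to\Qp^k\to\Et^\natural\to\Ga^d\to0, \]
such that $E_s=E^\natural_s$ (Theorem~\ref{thm:local}). To prove it, we lift
a presentation of~$E_s$ step by step. The obstructions with coefficients
in~$\Qp$ vanish by a computation of Breen. The obstruction with coefficients
in~$\Ga$ vanishes only on the fibre at first, and we propagate this by a
compactness argument in the spirit of Cartan and Serre.

As a consequence, the pair (dimension, height) is upper semi-continuous in
every family. It is locally constant if and only if $E\to S$ is universally
open, and if and only if $E$ comes from a perfect complex on~$X_S$
(Theorem~\ref{thm:flat}). We call these families \emph{flat}. This extends the
equivalence of Le Bras from a point to any base.

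Even a flat family need not come from vector bundles: positive and negative
slopes may merge into the slope~$\infty$. We prove that the slope polygon of a
flat family is nevertheless semi-continuous (Prop.~\ref{prop:semi}). This is
the only constraint, since the closure of a stratum is the union of all the
strata that semi-continuity allows (Theorem~\ref{thm:closure}). Hansen's
theorem is a special case. We end with the slope filtration itself: it exists
over the base, by flat subfamilies, precisely when the polygon is locally
constant. It is then functorial and locally split, and its graded pieces of
finite slope are locally constant (Theorem~\ref{thm:fil}).

\section{Families of Banach-Colmez spaces}

\subsection{Banach-Colmez spaces and the curve}\label{ss:curve}

We use the language of~\cite{Sch17}. Sheaves are v-sheaves on perfectoid
spaces of characteristic~$p$, and $\Qp$, $\Zp$ denote the sheaves of
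continuous functions. A \emph{geometric point} is a space $\Spa(C,\cO_C)$ with
$C$ algebraically closed. If $S$ is a small v-stack and $\cK$ is a perfect
complex on the relative curve~$X_S$, then $R\tau_*\cK$ is the complex of
sheaves $T\mapsto R\Gamma(X_T,\cK)$ on~$S$. Its formation commutes with base
change.

\begin{thm}[{\cite[\S2.2 and \S3]{ALB21}}]\label{thm:ALB}
Perfect complexes on~$X_S$ satisfy v-descent in~$S$; for $S$ affinoid
perfectoid they are bounded complexes of vector bundles. The functor $R\tau_*$
to the derived category of $\Qp$-modules on~$S$ is fully faithful. It
maps~$\cO$ to~$\Qp$, and the structure sheaf of an untilt $S^\sharp\subset X_S$
to the additive group~$\Ga$ over~$S^\sharp$.
\end{thm}

Suppose that $S$ is a geometric point. Every perfect complex is then a direct
sum of shifts of torsion sheaves and of the stable bundles $\cO(\alpha)$,
$\alpha\in\Q$~\cite{FF18}. Let $\Coh$ be the category of complexes
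$\cF^-[1]\oplus\cF^+$, where $\cF^-$ is a bundle with slopes~$<0$ and $\cF^+$
is a coherent sheaf with slopes in~$[0,\infty]$. By~\cite{LB18}, $R\tau_*$
identifies $\Coh$ with the abelian category of Banach-Colmez spaces; degree and
rank correspond to dimension and height. We order the pairs
$\Dim E=(\dim E,\haut E)$ lexicographically, so that $\Dim E>(0,0)$ for
$E\neq0$. Given an untilt, every Banach-Colmez space has a \emph{presentation}
\begin{equation}\label{eq:pres}
0\to\Qp^m\to\Et\to E\to0,\qquad 0\to\Qp^k\to\Et\to\Ga^d\to0.
\end{equation}

The \emph{class} of~$E$ is $(h,d)=(\haut E,\dim E)\in\Z^2$, and its
\emph{slope} is $d/h\in\Lambda=\Q\cup\{\infty\}$. We order $\Lambda$ by the
argument of $(h,d)$ in $[0,\pi[$: first come the non-negative rationals,
then~$\infty$, then the negative rationals. Put $\cK_\alpha=\cO(\alpha)$ for
$\alpha\in\Q_{\geq0}$ and $\cK_\alpha=\cO(\alpha)[1]$ for $\alpha\in\Q_{<0}$,
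and let $E_\alpha=R\tau_*\cK_\alpha$. The semi-stable spaces of slope
$\alpha\neq\infty$ are the powers of~$E_\alpha$; those of slope~$\infty$ come
from torsion sheaves. Each space~$E$ is a direct sum of semi-stable ones. There
is no non-zero map from a higher slope to a lower one, so the sum
$\Fil^\alpha E$ of the summands of slope~$\geq\alpha$ is functorial.

The \emph{polygon} $\Delta(E)$ is the broken line starting at~$0$ whose sides
are the classes of the $\Gr^\alpha E$, taken by decreasing slope. We write
$\Delta\leq\Delta'$ if the two polygons have the same endpoints and $\Delta$
lies in the convex hull of~$\Delta'$.

\subsection{Families}

\begin{df}\label{df:family}
A \emph{family of Banach-Colmez spaces} over a small v-stack~$S$ is a
sheaf~$E$ of $\Qp$-modules on~$S$ such that:
\begin{enumerate}
\item every geometric fibre of~$E$ is a Banach-Colmez space;
\item for every strictly totally disconnected space $T\to S$, the
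pull-back~$E_T$ is a small v-sheaf, partially proper over~$T$, whose zero
section has a quasi-compact open neighbourhood.
\end{enumerate}
\end{df}

Condition~(ii) holds whenever $E\to S$ is partially proper and representable
in locally spatial diamonds. The kernel of a morphism of families is a family.

\begin{lem}\label{lem:H0}
Let $S$ be affinoid perfectoid and let $\cK$ be a perfect complex on~$X_S$.
Assume either that $\cK$ has Tor-amplitude in $[0,1]$, or that it has
Tor-amplitude in $[-1,0]$ and $H^{-1}$ of each geometric fibre has negative
slopes. Then $R^i\tau_*\cK=0$ for $i<0$, and $R^0\tau_*\cK$ is a family and a
locally spatial diamond.
\end{lem}

\begin{proof}
For a vector bundle~$\cE$, the sheaf $R^0\tau_*\cE$ is a locally spatial
diamond, partially proper over~$S$. If $\cE$ has negative slopes, this sheaf
vanishes and $R^1\tau_*\cE$ has these two
properties~\cite[II.2.16, II.3.5]{FS21}. Write $\cK=[\cE\to\cE']$ with two
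vector bundles. In the first case, $R^0\tau_*\cK$ is the kernel of
$R^0\tau_*\cE\to R^0\tau_*\cE'$.

In the second case, choose a surjection $\cO(-n)^r\to\cE'$ with
$n>0$~\cite[II.2.6]{FS21}. Pulling back, we may assume $\cE'=\cO(-n)^r$. Each
fibre of~$\cE$ is then an extension of a subsheaf of $\cO(-n)^r$ by a bundle
with negative slopes, so it has negative slopes. Hence $R^0\tau_*\cK$ is the
kernel of $R^1\tau_*\cE\to R^1\tau_*\cE'$.
\end{proof}

Two examples should be kept in mind. Over the open disc $S=E_1$, the
tautological complex $[\cO(-1)\to\cO]$ gives a family whose fibre at the origin
is $\Qp\oplus\Ga/\Qp$, with slopes $0$ and~$-1$, while all other fibres have
slope~$\infty$. Over $S=(\mathbb N\cup\{\infty\})\times\Spa C$, take the closed
subspace of~$\Ga$ whose fibre is~$\Ga$ at~$\infty$, and any $\Qp$-subspace of
dimension~$n$ at~$n$. This is a family in which the height is unbounded.

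\subsection{Lattices}\label{ss:lattices}

From here to the end of the proof of Theorem~\ref{thm:local}, the base
$S=\Spa(R,R^+)$ is strictly totally disconnected. We fix a
pseudo-uniformizer~$\varpi$, and $\Ga$ refers to the untilt~$R^\sharp$ defined
by $p-[\varpi]$. From now on $\cO\supset\cO^\circ$ denote, on the v-site
of~$S$, the structure sheaf of characteristic~$p$ and its power-bounded part.
We write $\D^+\subset\D\subset\Ga$ for $\cO^{\sharp+}\subset\cO^{\sharp\circ}$,
so that $\D/p=\cO^\circ/\varpi$.

We also fix $s\in\pi_0(S)$. \emph{Shrinking}~$S$ means replacing it by an open
and closed neighbourhood of~$s$. An index~$s$ denotes restriction to this
component, which has the form $\Spa(C,C^+)$. A partially proper sheaf on it is
determined by its restriction to $\Spa(C,\cO_C)$, so we view the fibre~$E_s$
of a family as a Banach-Colmez space.

We often use the following remark. Let $Z$ be a quasi-compact and
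quasi-separated sheaf over~$S$. After shrinking~$S$, an inclusion between
quasi-compact opens of~$Z$ that holds in~$Z_s$ holds in~$Z$, and any
quasi-compact open of~$Z_s$ extends to~$Z$. The first claim is the compactness
of the constructible topology of an affinoid cover $T\to Z$. For the second,
extend the open to~$T$ and apply the first claim on $T\times_ZT$.

A \emph{compact group} is a sheaf of $\Zp$-modules which is proper over the
base; examples are $\Zp$, $\cO^\circ$ and~$\D$. Kernels and cokernels of maps
between compact groups are compact, and closed subgroups are determined by
their points of rank one. Unless another ring is indicated, $\Ext$ is computed
in sheaves of $\Zp$-modules. By the Mac Lane resolution
(see~\cite[\S3]{ALB21}), for $Q$ compact, $\RHom(Q,-)$ is computed from the
cohomology of finite products of copies of~$Q$ and of the ring. It therefore
commutes with filtered colimits of sheaves.

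\begin{df}
A \emph{lattice} in a family~$E$ is a quasi-compact open
$\Zp$-submodule~$G^+$. We write $G$ for its canonical compactification
over~$S$~\cite[\S18]{Sch17}, which is a compact subgroup of~$E$.
\end{df}

By continuity of $\Zp\times E\to E$, a large power of~$p$ maps any
quasi-compact part of~$E$ into any open neighbourhood of the zero section. Thus
$E=\bigcup p^{-n}G^+$, and $p^cG\subset G^+$ for some~$c$. Also
$\bigcap p^nG=0$, because the Berkovich space of~$G$ is Hausdorff.

An extension $\Et$ of $\Ga^d$ by $\Qp^k$ has a class in
$\Ext^1(\D^d,\Zp^k)[1/p]$. It therefore contains an extension~$G$ of $\D^d$ by
a lattice of~$\Qp^k$. The preimage $G^+\subset G$ of $(\D^+)^d$ is a lattice
of~$\Et$, which we call \emph{standard}. By~\eqref{eq:pres}, every
Banach-Colmez space has a lattice, namely the image of a standard one. By the
remark above, any lattice of~$E_s$ extends to a lattice of~$E$ after
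shrinking~$S$.

\begin{lem}\label{lem:inj}
Let $f:E\to E'$ be a morphism of families such that $f_s$ is injective. After
shrinking~$S$, the map $f$ is a closed immersion.
\end{lem}

\begin{proof}
Choose lattices $G^+$ and~$G'^+$. The constructible sets
$(p^{-1}G^+\setminus G^+)\cap f^{-1}(p^nG'^+)$ decrease with~$n$ and have no
common point above~$s$. After shrinking~$S$, one of them is empty. Multiplying
points by powers of~$p$, we get $f^{-1}(p^nG'^+)\subset G^+$. Hence $f$ is
quasi-compact, and its kernel lies in $\bigcap p^jG^+=0$. Being partially
proper, $f$ is a proper injection.
\end{proof}

\section{Extensions of compact groups}

\subsection{Subgroups of the affine line}

A module is \emph{almost zero} if it is killed by $[\varpi^\delta]$ for all
$\delta>0$ in $\Z[1/p]$. Breen~\cite{Bre81} proved that, on the perfect site,
the additive group has no higher self-extensions over~$\Fp$ and that its
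endomorphisms are the Laurent polynomials in the Frobenius~$\varphi$. As
in~\cite[\S3]{ALB21}, it follows that
\begin{equation}\label{eq:breen}
\bigoplus_{j\in\Z}(R^\circ/\varpi)\,\varphi^j\longrightarrow
\RHom_{\Fp}(\cO^\circ,\cO^\circ/\varpi)
\end{equation}
is an almost isomorphism. Indeed, the cohomology of $\cO^\circ/\varpi$ on the
affinoid perfectoid space $(\cO^\circ)^n$ is almost the perfect polynomial ring
in $n$~variables over~$R^\circ/\varpi$, so the two Mac Lane complexes agree.

\begin{lem}\label{lem:line}
Over the base $\Spa(C,C^+)$, let $H'\subset H$ be compact subgroups of~$\cO$.
\begin{enumerate}
\item $\Ext^i_{\Fp}(H,\cO^\circ/\varpi)$ is almost zero for $i\geq1$.
\item For $i\geq2$, $\Ext^i_{\Fp}(H/H',\cO^\circ/\varpi)$ is almost zero and
$\Ext^i_{\Fp}(H/H',\Fp)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_r\subset\cO$ be the compact disc of radius~$r$. If $H$ contains a
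Berkovich point of radius~$r$, it contains the differences of its lifts to any
larger field, hence the open disc of radius~$r$. Let $\rho$ be the supremum of
these radii. As $H$ is closed, it contains the maximal point of~$D_\rho$, and
therefore, by taking differences again, all of~$D_\rho$. For $r>\rho$
in~$|C^\times|$, finitely many open discs of radius~$r$ cover~$H$, so $H+D_r$
is the product of $D_r\simeq\cO^\circ$ and a finite group. The intersection of
these affinoid perfectoid groups is $H+D_\rho=H$. The extension groups of~$H$
by~$\Fp$, and almost those by~$\cO^\circ/\varpi$, are thus the colimits of
those of the $H+D_r$. With~\eqref{eq:breen}, this gives~(i) and the first half
of~(ii).

Passing to the limit in~\eqref{eq:breen} and inverting~$\varpi$, we see that
$\RHom_{\Fp}(\cO^\circ,\cO)$ is the space of series $\sum a_j\varphi^j$ with
$a_j\to0$, in degree zero. The map $f\mapsto f^p-f$ is bijective on the series
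with all $|a_j|<1$. By the Artin-Schreier sequence,
$\Ext^i_{\Fp}(\cO^\circ,\Fp)$ vanishes for $i\geq2$, and for $i=1$ each class
is defined by a finite sum, so it extends to~$\cO$. The same holds for the
groups $H+D_r$, then for~$H$, and likewise for~$H'$. In particular
$\Ext^1_{\Fp}(H,\Fp)\to\Ext^1_{\Fp}(H',\Fp)$ is onto, which proves~(ii).
\end{proof}

\subsection{From a fibre to its neighbourhood}

Let $CW=\varinjlim_m W_m(\cO)/W_m(\cO^\circ)$, the transition maps being
multiplication by~$p$. This sheaf is $p$-divisible, and its $p^m$-torsion is
the $m$-th term. It is a filtered colimit of iterated extensions
of~$\cO^\circ/\varpi$.

\begin{lem}\label{lem:stalk}
Let $Q$ be a bounded complex of compact groups over~$S$, and let $A$ be $\Fp$,
$\D/p^N$ or~$CW$. The groups $\Ext^i(Q_U,A)$, for $U\subset S$ open and closed,
form a sheaf on~$\pi_0(S)$. The map from its stalk at~$s$ to $\Ext^i(Q_s,A)$ is
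an isomorphism for $A=\Fp$, and an almost isomorphism otherwise.
\end{lem}

\begin{proof}
The sheaf property only concerns finite disjoint unions. For the stalk, use the
Mac Lane resolution, and hypercovers of the products occurring in it by
affinoid perfectoid spaces~$T$. We are reduced to the fact that the cohomology
of $T_s=\varprojlim T_U$ is the colimit of that of the~$T_U$, exactly for~$\Fp$
and almost for~$\cO^\circ/\varpi$.
\end{proof}

For $A=\Zp$ or~$\D$, the modules $\Ext^i(Q,A)$ are derived $p$-complete. A
derived $p$-complete module~$M$ is zero if $M=pM$, and it is killed by a power
of~$p$ if $M[1/p]=0$~\cite{Bha19}. If $M$ is moreover an
$R^{\sharp\circ}$-module and $M/p$ is almost zero, then so is~$M$: for
$0<\delta<1$, the derived complete module $[\varpi^\delta]M$ is $p$-divisible.

\begin{lem}\label{lem:van}
Let $G^+$ be a lattice in a family. For $i\geq2$, we have $\Ext^i(G,\Zp)=0$,
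and $\Ext^i(G,\D)$ is almost zero.
\end{lem}

\begin{proof}
By completeness we may replace $\Zp$ and $\D$ by their reductions~$A$
modulo~$p$, and by Lemma~\ref{lem:stalk} we may work on one fibre. There $G/p$
is a subquotient of $\Gamma/p^n$, where $\Gamma^+$ is a standard lattice in the
space~$\Et$ of a presentation. Now $\Gamma/p^n$ is an iterated extension of
copies of $\Fp$ and~$\cO^\circ/\varpi$. So $G/p$ is an iterated extension of
groups $H/H'$ as in Lemma~\ref{lem:line}. This suffices, since
$\Ext^i(G,A)=\Ext^i_{\Fp}(G/p,A)$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $Q$ be a bounded complex of compact groups and let $A=\Zp$ or~$\D$. If
$\Ext^{i+1}(Q,A)$ and $\Ext^{i+2}(Q,A)$ are killed by a power of~$p$, then
\[ \Ext^i(Q,A)[1/p]\longrightarrow\Ext^i(Q_s,A)[1/p] \]
is surjective.
\end{lem}

\begin{proof}
Let $L=\varinjlim_{U\not\ni s}\RHom(Q_U,A)$, and let $\widehat L$ be its
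derived $p$-completion. By Lemma~\ref{lem:stalk}, the map from $\widehat L$ to
the fibre of $\RHom(Q,A)\to\RHom(Q_s,A)$ is an isomorphism modulo~$p$ (almost
so if $A=\D$). By completeness it is an isomorphism after inverting~$p$. Each
$\RHom(Q_U,A)$ is a direct summand of $\RHom(Q,A)$, so a power of~$p$ kills
$H^{i+1}(L)$ and $H^{i+2}(L)$. Hence $H^{i+1}(\widehat L)[1/p]=0$.
\end{proof}

\subsection{Extensions by the additive group}

The object of this part is to show that the absence of extensions by~$\Ga$
spreads from a fibre to a neighbourhood.

\begin{prop}\label{prop:ext1}
Let $E$ be a family such that $E_s$ is an extension of $\Ga^d$ by~$\Qp^k$ and
$\Ext^1(E_s,\Ga)=0$. Let $G^+$ be a lattice whose fibre at~$s$ is standard.
After shrinking~$S$, the module $\Ext^1(G,\D)$ is killed by a power of~$p$.
\end{prop}

The proof rests on two lemmas. We fix $c$ such that $p^cG\subset G^+$.

\begin{lem}\label{lem:witt}
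Let $N\geq1$. After shrinking~$S$, there exist a map
$\iota:G/p^{N+c}\to CW^n$ and $\delta>0$ such that the kernel of
$[\varpi^\delta]\iota$ is contained in $p^NG/p^{N+c}$.
\end{lem}

\begin{proof}
We first work on the fibre. The group $Q=G_s/p^{N+c}$ has a finite decreasing
filtration $(Q_i)$ with graded pieces $P=\Fp$ or~$\cO^\circ/\varpi$. For both,
$\Ext^1(P,CW)=\Ext^1_{\Fp}(P,\cO/\cO^\circ)$ is almost zero. In the second case
this follows from~\eqref{eq:breen}, since $\varpi^{p^j}$ acts surjectively
on~$C/\cO_C$. So a map $Q_i\to CW$ extends to~$Q$ after multiplication by
any~$[\varpi^\delta]$. By Lemma~\ref{lem:stalk}, a further such multiple
extends to $G/p^{N+c}$.

Let $q$ be a non-zero point of rank one of~$Q$, lying in
$Q_i\setminus Q_{i+1}$. Embed $Q_i/Q_{i+1}$ in $\cO/\cO^\circ\subset CW$. The
image of~$q$ has absolute value~$>1$, so it is not killed
by~$[\varpi^\delta]$ for small~$\delta$. Hence there are a map
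$\chi:G/p^{N+c}\to CW$ and $\delta>0$ with $[\varpi^\delta]\chi(q)\neq0$.

The closed subsets $\Ker([\varpi^\delta]\chi)$ of~$G$, for all $\chi$
and~$\delta$, together with the $G_U$ for $U\ni s$, thus have intersection
$p^{N+c}G_s$. This set lies in the open set $p^NG^+$. As $G$ is quasi-compact,
so does a finite sub-intersection.
\end{proof}

\begin{lem}\label{lem:compact}
Let $N\geq1$ and $A=\D/p^N$. After shrinking~$S$, the module
$p^{c+3}\Ext^1(G,A)$ is contained in a finitely generated
$R^{\sharp\circ}$-submodule of $\Ext^1(G,A)$.
\end{lem}

\begin{proof}
Put $m=N+c$, $M=\Ext^1(G,A)$ and $M'=\Ext^2(G/p^m,A)$. The boundary map of
$0\to G\to G\to G/p^m\to0$ embeds $M$ in~$M'$, and $pM'\subset M$ because
$\Ext^2(G,A)$ is almost zero by Lemma~\ref{lem:van}. Comparing with the same
sequence for~$p^N$, we see that $p^cM$ lies in the image of
$\Ext^2(G/p^N,A)\to M'$.

Let $\iota$, $n$, $\delta$ be as in Lemma~\ref{lem:witt}. Put
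$B=W_m(\cO^\circ)^n$ and $B_r=[\varpi^{-r}]B\subset W_m(\cO)^n$. The image
of~$\iota$ is $H/B$, where $H$ is a compact group contained in
some~$B_\gamma$. With $H'=H+B_\delta$, the projection $G/p^m\to G/p^N$ factors
as
\begin{equation}\label{eq:factor}
G/p^m\to H/B\to H'/B_\delta\to G/p^N.
\end{equation}
Each fibre of~$H'$ is an iterated extension of compact subgroups~$P$ of~$\cO$.
For these, $\Ext^2(P,\cO^\circ/\varpi)$ lies between $\Ext^2_{\Fp}$ and
$\Ext^1_{\Fp}$ in an exact sequence. By Lemmas~\ref{lem:line}(i)
and~\ref{lem:stalk}, $\Ext^2(H',A)$ is therefore almost zero, and the boundary
map $\Ext^1(B_\delta,A)\to\Ext^2(H'/B_\delta,A)$ is almost surjective.
By~\eqref{eq:factor}, $p^cM$ is almost contained in the image of
\[ \Ext^1(B_\delta,A)\to\Ext^1(B,A)\xrightarrow{\ \partial\ }
\Ext^2(H/B,A)\to M'. \]
Moreover, $\partial$ kills the image of $\Ext^1(B_\gamma,A)$, since
$H\subset B_\gamma$.

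Now resolve $B$ by multiplication by~$p^m$ on $W(\cO^\circ)^n$.
By~\eqref{eq:breen} and d\'evissage on~$A$, we obtain almost isomorphisms
\[ \bigoplus_{j\in\Z}(R^{\sharp\circ}/p^N)^n\,\varphi^j\to
\Hom(W(\cO^\circ)^n,A)\to\Ext^1(B,A). \]
If we identify $B_r$ with~$B$ by $[\varpi^r]$, then restriction from $B_r$
to~$B$ multiplies the $j$-th summand by $[\varpi^{rp^j}]$. Recall that
$[\varpi]=p$ in~$R^{\sharp}$. When $\delta p^j\geq N$, restriction
from~$B_\delta$ is zero on the $j$-th summand. When $\gamma p^j\leq1$, the map
$p\partial$ is zero on it. Only finitely many~$j$ remain, so $p^{c+2}M$ lies in
a finitely generated submodule $M_0$ of~$M'$. Then
$p^{c+3}M\subset pM_0\subset M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext1}]
The module $\Ext^1(G_s,\D)$ is derived complete and vanishes after
inverting~$p$, so some~$p^b$ kills it. By Lemmas~\ref{lem:van}
and~\ref{lem:stalk}, $p^{b+2}$ kills the stalk at~$s$ of $\Ext^1(G,\D/p^N)$,
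for every~$N$. Apply Lemma~\ref{lem:compact} with $N=b+c+6$. After
shrinking~$S$ again, $p^{b+2}$ kills the finitely many generators that it
provides. Hence $p^{N-1}$ kills $\Ext^1(G,\D/p^N)$.

For $M=\Ext^1(G,\D)$, the quotient $M/p^N$ embeds in this group. Thus
$p^{N-1}M=p^NM$, and $p^{N-1}M=0$ by completeness.
\end{proof}

\section{The structure of families}

\subsection{Lifting a presentation}

A sheaf over~$S$ is \emph{presented} if it fits in exact
sequences~\eqref{eq:pres} over~$S$. By Theorem~\ref{thm:ALB}, it is then
$R\tau_*\cK$ for a perfect complex~$\cK$, whose geometric fibres lie in~$\Coh$.
By Lemma~\ref{lem:H0} it is a family; all its fibres have $\Dim=(d,k-m)$.

\begin{thm}\label{thm:local}
Let $E$ be a family over a strictly totally disconnected space~$S$, and let
$s\in\pi_0(S)$. After shrinking~$S$, there exist a presented
family~$E^\natural$ and a closed immersion $E\to E^\natural$ which is an
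isomorphism above~$s$.
\end{thm}

\begin{proof}
Choose a presentation of~$E_s$, and pull back its extension of~$\Ga^d$ along
the surjection $E_1^d\to\Ga^d$, whose kernel is~$\Qp^d$. We get a presentation
$E_s=\Et_s/\Qp^m$ in which $\Et_s$ is also an extension of $E_1^d$ by a
finite-dimensional $\Qp$-vector space. By Theorem~\ref{thm:ALB}, $\Ext^1(-,\Ga)$
vanishes on $E_1$ and on~$\Qp$, hence on~$\Et_s$.

Let $G^+$ be a lattice of~$E$. By Lemmas~\ref{lem:van} and~\ref{lem:lift}, the
class of~$\Et_s$ lifts to $\Ext^1(G,\Zp^m)[1/p]$. This gives an
extension~$\Et$ of $E$ by~$\Qp^m$ with fibre~$\Et_s$. It is a family: it is
partially proper over~$E$, and it contains as a lattice an extension of $G^+$
by a lattice of~$\Qp^m$. If $\Et\to\Et^\natural$ is a closed immersion, then so
is $E\to\Et^\natural/\Qp^m$. We may therefore replace $E$ by~$\Et$, provided
that we find an $E^\natural$ which is an extension of $\Ga^d$ by~$\Qp^k$.

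So let $E$ and $G^+$ be as in Proposition~\ref{prop:ext1}. By that proposition
and Lemmas~\ref{lem:van} and~\ref{lem:lift}, the surjection $E_s\to\Ga^d$ lifts
to a map $f:E\to\Ga^d$. After shrinking~$S$, it maps $G^+$ into~$(\D^+)^d$. The
quasi-compact open subgroup $G^+\cap f^{-1}(p(\D^+)^d)$ has, above~$s$, a
homomorphism to~$\Fp^k$ with kernel~$pG^+$. Such a map amounts to a finite
partition into quasi-compact opens, subject to finitely many inclusions. After
shrinking~$S$, it therefore exists over~$S$.

Consider the complex $Q=[G\xrightarrow{f}\D^d]$, in degrees $-1$ and~$0$. On
every fibre, $G/p\to(\D/p)^d$ has a finite kernel, by what precedes. Its
cokernel is a quotient of $(\cO^\circ/\varpi)^d$, hence an iterated extension
of groups $H/H'$ as in Lemma~\ref{lem:line}. It follows that
$\Ext^i(Q,\Fp)=0$ for $i\geq2$, first on the fibres and then over~$S$. By
completeness, $\Ext^i(Q,\Zp)=0$ for $i\geq2$.

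By Lemma~\ref{lem:lift}, the isomorphism $Q_s[1/p]\simeq\Qp^k[1]$ lifts to a
map $u:Q[1/p]\to\Qp^k[1]$. The composite $\Ga^d\to Q[1/p]\to\Qp^k[1]$ is the
class of an extension $E^\natural$ of $\Ga^d$ by~$\Qp^k$. Complete $u$ and the
identity of~$\Ga^d$ to a morphism of triangles. We obtain a map
$E\to E^\natural$ which is an isomorphism above~$s$, and Lemma~\ref{lem:inj}
ends the proof.
\end{proof}

In particular, every family over a strictly totally disconnected space is a
locally spatial diamond. We now return to an arbitrary small v-stack~$S$. It is
covered by strictly totally disconnected spaces, and $|S|$ has the quotient
topology. Since $\Dim$ is additive and positive, we get:

\begin{cor}\label{cor:dim}
For any family~$E$ over~$S$ and any $s\in|S|$, we have
$\Dim E_t\leq\Dim E_s$ for all $t$ in a neighbourhood of~$s$.
\end{cor}

\subsection{Flat families}

\begin{thm}\label{thm:flat}
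For a family~$E$ over a small v-stack~$S$, the following are equivalent:
\begin{enumerate}
\item the dimension and the height of the fibres are locally constant;
\item $E\to S$ is universally open;
\item on every strictly totally disconnected space over~$S$, the family $E$ is
locally presented;
\item $E\simeq R\tau_*\cK$ for a perfect complex~$\cK$ on~$X_S$.
\end{enumerate}
The functor $R\tau_*$ is an equivalence from the category of perfect complexes
on~$X_S$ with all geometric fibres in~$\Coh$ to the category of these families.
\end{thm}

\begin{proof}
The implication (iii)~$\Rightarrow$~(iv) follows from the full faithfulness and
descent in Theorem~\ref{thm:ALB}. For all the rest, we may assume that $S$ is
strictly totally disconnected. We fix~$s$ and take $E\subset E^\natural$ as in
Theorem~\ref{thm:local}.

(iv)~$\Rightarrow$~(i): the rank and the degree of a vector bundle on~$X_S$ are
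locally constant on~$S$~\cite[\S7.2]{KL15}.

(i)~$\Rightarrow$~(iii): near~$s$, the spaces $E_t\subset E^\natural_t$ have
the same $\Dim$, so they are equal. A closed immersion which is bijective on
geometric points is an isomorphism.

(iii)~$\Rightarrow$~(ii): the map $\Ga^d\to S$ is universally open, and so are
$\Qp^k$-torsors~\cite[10.13]{Sch17}. Thus $\Et\to S$ is universally open, and
so is its quotient~$E$.

(ii)~$\Rightarrow$~(iii): let $\Gamma^+$ be a lattice of~$E^\natural$, and let
$\gamma:T\to\Gamma^+$ be a cover by an affinoid perfectoid space. The open
subset $E_T\cap(\gamma+p\Gamma^+_T)$ of~$E_T$ has an open image in~$T$, which
contains~$T_s$. After shrinking~$S$, this image is~$T$. This means that
$\Gamma^+=(E\cap\Gamma^+)+p\Gamma^+$, whence
$\Gamma^+=(E\cap\Gamma^+)+p^n\Gamma^+$ for all~$n$. For any geometric point~$x$
of~$\Gamma^+$, the quasi-compact opens $E\cap(x+p^n\Gamma^+)$ of the
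corresponding fibre of~$E$ are then non-empty and decreasing. They have a
common point, so $x$ lies in~$E$. Therefore $E=E^\natural$.

Finally, let $\cK$ be a perfect complex with fibres in~$\Coh$. By
Lemma~\ref{lem:H0}, $R^0\tau_*\cK$ is a family, and it satisfies~(i). Write it
as $R\tau_*\cK'$. The canonical map $R^0\tau_*\cK\to R\tau_*\cK$ comes from a
map $\cK'\to\cK$. The latter is an isomorphism on every geometric fibre, hence
an isomorphism.
\end{proof}

We say that such a family is \emph{flat}. For instance, a cohomologically
smooth family is flat, being universally open~\cite[23.11]{Sch17}. Taking cones
of maps of perfect complexes, and using Lemma~\ref{lem:inj}, we obtain:

\begin{cor}\label{cor:exact}
Let $f$ be a morphism of flat families. If $f$ is injective on all geometric
fibres, it is a closed immersion with flat cokernel. If $f$ is surjective on
all geometric fibres, it is surjective with flat kernel.
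\end{cor}

\section{The slope filtration}

\subsection{Semi-continuity of the polygon}

\begin{lem}\label{lem:hom}
Let $E$ be a flat family. Then $\cHom(E_\alpha,E)$ is a family for all
$\alpha\in\Q$, and $\cHom(E,E_\alpha)$ is a family for all
$\alpha\in\Q_{\geq0}$.
\end{lem}

\begin{proof}
Write $E=R\tau_*\cK$. By Theorem~\ref{thm:ALB}, these sheaves are
$R^0\tau_*(\cK_\alpha^\vee\otimes\cK)$ and
$R^0\tau_*(\cK^\vee\otimes\cK_\alpha)$. The second case of Lemma~\ref{lem:H0}
applies to the first sheaf when $\alpha\in\Q_{\geq0}$, and its first case
applies otherwise.
\end{proof}

Over a geometric point, let $\cK$ and $\cK'$ be semi-stable objects of~$\Coh$,
with classes $(h,d)$ and $(h',d')$. If the slope of~$\cK$ is smaller than that
of~$\cK'$, then $\cK^\vee\otimes\cK'$ is a bundle of positive slope, a torsion
sheaf, or the shift of a bundle of negative slope. In all cases,
\begin{equation}\label{eq:tensor}
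\cK^\vee\otimes\cK'\in\Coh,\qquad\deg(\cK^\vee\otimes\cK')=hd'-dh'.
\end{equation}

\begin{prop}\label{prop:semi}
Let $E$ be a flat family over~$S$ and let $s\in|S|$. Then
$\Delta(E_t)\leq\Delta(E_s)$ for all $t$ in a neighbourhood of~$s$.
\end{prop}

\begin{proof}
For $\alpha\in\Q$, let $(h,d)$ be the class of~$E_\alpha$, and put
$\ell_\alpha(x,y)=hy-dx$. By~\eqref{eq:tensor}, the dimension of
$\cHom(E_\alpha,E_t)$ is the sum of the values of~$\ell_\alpha$ on the sides of
$\Delta(E_t)$ of slope~$>\alpha$. This sum is the maximum of~$\ell_\alpha$
on~$\Delta(E_t)$. By Lemma~\ref{lem:hom} and Corollary~\ref{cor:dim}, for $t$
near~$s$ we have
\[ \max_{\Delta(E_t)}\ell_\alpha\leq\max_{\Delta(E_s)}\ell_\alpha. \]
Apply this to the finite slopes of~$E_s$ and to one integer $n>\dim E_s$. Let
$x_0$ be the least abscissa on~$\Delta(E_s)$. The inequality for~$n$ shows that
each vertex $(x,y)$ of $\Delta(E_t)$ satisfies $y-nx\leq\dim E_s-nx_0$. Since
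$y\geq0$ and $x$ is an integer, this forces $x\geq x_0$. So $\Delta(E_t)$ lies
on the inner side of every side of~$\Delta(E_s)$, including the one of
slope~$\infty$ if there is one. The two polygons have the same endpoints and
lie on the same side of the chord, which gives the result.
\end{proof}

\subsection{Closures of the strata}

Let $|\BC|$ be the set of Banach-Colmez spaces over geometric points, up to
isomorphism after extension of the field. We give it the finest topology for
which every flat family over a perfectoid space~$S$ defines a continuous map
$|S|\to|\BC|$. Let $|\BC|^\Delta$ be the stratum of spaces with
polygon~$\Delta$. The next theorem is due to Hansen~\cite{Han22} for vector
bundles; for the analogous question on an elliptic curve, see Friedman and
Morgan~\cite{FM02}.

\begin{thm}\label{thm:closure}
The closure of $|\BC|^\Delta$ is the union of the $|\BC|^{\Delta'}$ for
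$\Delta'\geq\Delta$.
\end{thm}

We work over a geometric point and use phases, as in~\cite{Bri07}. A complex
on the curve is \emph{semi-stable} if it is a shift of a semi-stable object
of~$\Coh$, and \emph{stable} if moreover its class (rank, degree) is a
primitive vector. Its \emph{phase} is the determination of the argument of its
class which lies in $[0,\pi[$ on~$\Coh$ and increases by~$\pi$ under the shift.
Every determination of the argument of a primitive vector occurs. By the
computation of $\Hom$ and $\Ext^1$ on the curve~\cite{FF18}:
\begin{itemize}
\item there is no non-zero map from a higher phase to a lower one;
\item a non-zero map between stable complexes of equal phase is invertible;
\item there is a non-zero map $U\to U'$ between stable complexes whenever the
phase of~$U'$ exceeds that of~$U$ by an amount in $]0,\pi[$.
\end{itemize}

\begin{lem}\label{lem:cone}
Let $g:U\to U'$ be a non-zero map of stable complexes, with phases
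$\psi<\psi'<\psi+\pi$, whose classes $u$, $u'$ form a basis of~$\Z^2$. Then the
cone of~$g$ is stable, with phase in $]\psi',\psi+\pi[$.
\end{lem}

\begin{proof}
The cone~$V$ lies in a triangle $U'\to V\to U[1]$, so its semi-stable summands
have phases in $[\psi',\psi+\pi]$. Their classes are combinations of $u'$
and~$-u$ with coefficients in~$\mathbb N$, and they add up to $u'-u$. If $V$ is
not stable, it thus has a stable summand~$V'$ of phase $\psi+\pi$. As
$\Hom(V',U')=0$, the map $V'\to U[1]$ is non-zero, hence invertible. The
triangle then splits, which contradicts $g\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
One inclusion is Proposition~\ref{prop:semi}. For the other, let
$\Delta<\Delta'$, and choose a vertex~$v$ of~$\Delta'$ outside the convex hull
of~$\Delta$. Remove $v$ from the set of integral points in the convex hull
of~$\Delta'$. The convex hull of the remaining points defines a
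polygon~$\Delta''$ with $\Delta\leq\Delta''<\Delta'$. By induction on the
number of integral points, it suffices to show that any space~$E$ with
polygon~$\Delta'$ lies in the closure of~$|\BC|^{\Delta''}$.

Let $a$ and $b$ be the primitive vectors along the sides of~$\Delta'$ before
and after~$v$. Consider the convex hull of the non-zero integral points in the
cone spanned by $-a$ and~$b$, and let
\[ u_0=-a,\ u_1,\ \dots,\ u_r=b \]
be the successive integral points on its bounded sides. The triangle
$(0,u_{i-1},u_i)$ contains no other integral point, so $(u_{i-1},u_i)$ is a
basis of~$\Z^2$. The polygon $\Delta''$ is obtained from~$\Delta'$ by replacing
the steps $a,b$ with the steps $u_1-u_0,\dots,u_r-u_{r-1}$.

Split $E$ at~$v$ as $E'\oplus E''$, where $E'$ has the higher slopes. Choose a
stable quotient~$A$ of the last graded piece of~$E'$, and a stable subspace~$B$
of the first graded piece of~$E''$. Their classes are $a$ and~$b$, and we view
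them as complexes on the curve. Choose stable complexes~$U_i$ of class~$u_i$
and of increasing phases, with non-zero maps
\[ A[-1]=U_0\to U_1\to\dots\to U_r=B. \]
By Lemma~\ref{lem:cone}, the cone~$V_i$ of $U_{i-1}\to U_i$ is stable, with
phase in the interval $]\arg a-\pi,\arg b+\pi[$. This interval has length less
than~$2\pi$ and contains $[\arg b,\arg a]$. By convexity, the latter contains
the argument of $u_i-u_{i-1}$. Hence $V_i$ lies in~$\Coh$. By the octahedral
axiom, the composite $A[-1]\to B$ defines an extension of $A$ by~$B$ which has
a filtration with graded pieces $V_1,\dots,V_r$, the subobject being~$V_1$.

Let $\xi\in\Ext^1(E',E'')$ be the image of this extension. The space defined
by~$\xi$ is filtered, with successive graded pieces
\[ \Ker(E'\to A),\quad V_1,\quad\dots,\quad V_r,\quad E''/B. \]
The slopes do not increase along this list, so its polygon is~$\Delta''$. Over
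the profinite base~$\Zp$, with coordinate~$\lambda$, the class $\lambda\xi$
defines a flat family. Its fibre is~$E$ at $\lambda=0$ and has
polygon~$\Delta''$ everywhere else.
\end{proof}

\subsection{The filtration over the base}

\begin{thm}\label{thm:fil}
Let $E$ be a family of Banach-Colmez spaces over a small v-stack~$S$, and
assume that the polygon of its fibres is locally constant.
\begin{enumerate}
\item There is a unique decreasing filtration
$(\Fil^\alpha E)_{\alpha\in\Lambda}$ by closed flat subfamilies which induces
the slope filtration on every geometric fibre. The graded pieces
$\Gr^\alpha E$ are flat.
\item Locally on any strictly totally disconnected space over~$S$, each
$\Gr^\alpha E$ with $\alpha\neq\infty$ is isomorphic to a power of~$E_\alpha$.
\item Every morphism between two such families respects the filtrations.
\item The filtration splits on any strictly totally disconnected space
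over~$S$.
\end{enumerate}
Conversely, a family with a filtration as in~(i) has a locally constant
polygon. If $S$ is a perfectoid space, every family over~$S$ satisfies the
assumption on a dense open subset.
\end{thm}

\begin{proof}
A closed subsheaf is determined by its geometric points. This gives~(iii) and
the uniqueness in~(i). By descent, we may then assume that $S$ is strictly
totally disconnected, and work locally. The family~$E$ is flat by
Theorem~\ref{thm:flat}.

We prove (i) and~(ii) by induction on the number of finite slopes. If there is
none, there is nothing to do. Suppose that the largest slope~$\alpha$ is a
negative rational. By Lemma~\ref{lem:hom}, $\cHom(E_\alpha,E)$ is a family. Its
fibres are vector spaces of a constant finite dimension~$n$ over the division
algebra $\mathrm{End}(E_\alpha)$. By Theorem~\ref{thm:flat} it is locally
presented with $d=0$, so it is locally constant. Sections forming a basis over
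$\mathrm{End}(E_\alpha)$ give a map $E_\alpha^n\to E$ which identifies
$E_\alpha^n$ with~$\Fil^\alpha$ on each fibre. By Corollary~\ref{cor:exact} it
is a closed immersion with flat cokernel, to which the induction applies. In
the remaining case, the smallest slope~$\alpha$ lies in~$\Q_{\geq0}$. We then
use $\cHom(E,E_\alpha)$ in the same way to get a surjection $E\to E_\alpha^n$,
and apply the induction to its flat kernel.

For~(iv), write $\Gr^\alpha E=R\tau_*\cK^\alpha$. For $\alpha<\beta$, the
complex $P=R\tau_*((\cK^\alpha)^\vee\otimes\cK^\beta)$ is a locally presented
family, by~\eqref{eq:tensor} and Theorem~\ref{thm:flat}. The sheaves $\Qp$
and~$\Ga$ have no higher cohomology on~$S$. Therefore
\[ \Ext^1(\Gr^\alpha E,\Gr^\beta E)=H^1(S,P)=0, \]
and the filtration splits.

Conversely, suppose that a filtration as in~(i) exists, and let
$\alpha_1<\dots<\alpha_r$ be the slopes of~$E_s$. Near~$s$, the families
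$E=\Fil^0E$ and $\Fil^{\alpha_i}E$ have constant $\Dim$. So
$E=\Fil^{\alpha_1}E$, and the $i$-th graded piece of the $\Fil^{\alpha_i}E_t$
has slope~$\alpha_i$ and no summand of smaller slope. It is thus semi-stable,
and $\Delta(E_t)=\Delta(E_s)$.

Finally, let $E$ be any family over a non-empty affinoid perfectoid space. In a
presentation~\eqref{eq:pres} over a geometric point, the subspaces of~$\Et$
have non-negative height, so those of $\Et/\Qp^m$ have height~$\geq-m$. By
Theorem~\ref{thm:local} and quasi-compactness, the heights of the fibres of~$E$
are bounded below, and $\Dim$ attains a minimum. By Corollary~\ref{cor:dim}, it
does so on an open subset, where $E$ is flat. Choose a point of this subset
whose polygon is minimal. By Proposition~\ref{prop:semi}, the polygon is
constant near that point.
\end{proof}

\end{document}
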